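\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\J}{\mathcal{J}}
\newcommand{\kk}{\mathfrak{k}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Radiative spacetimes without axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symmetries compatible with radiation are determined for electrovacuum spacetimes whose null infinity has smooth spherical sections. Neither axial symmetry nor completeness of null infinity is assumed. There are at most two independent symmetries, and the possible pairs are a boost and a rotation, two null rotations, and a boost and a null rotation. All three occur in vacuum spacetimes with a regular timelike infinity. The second is realized by elementary metrics with an analytic conformal completion, whereas the third cannot be analytic. Explicit type N vacuum metrics with smooth sections of null infinity and a regular timelike infinity are also given.
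\end{abstract}

\section{Introduction}

A symmetry makes Einstein's equations easier to solve, but it tends to remove the radiation which one wanted to study. Stationary and spherical vacuum fields do not radiate, and cylindrical or plane waves are not asymptotically flat in all directions. How much symmetry, then, can a radiating, asymptotically flat spacetime have? Which of the admissible symmetries are realized by actual solutions?

Ashtekar and Xanthopoulos \cite{AX} studied isometries in the presence of a complete null infinity $\J$, and Ashtekar and Schmidt \cite{AS} extended the analysis to a piece of $\J$. For axially symmetric spacetimes the answer was found by Bi\v c\'ak and Schmidt \cite{BS84} in vacuum, and by Bi\v c\'ak and Pravdov\'a \cite{BP98,BP99} in electrovacuum: a second Killing vector which forms a two-dimensional algebra with the axial one, and which allows radiation, is a boost. Valiente Kroon \cite{VK} recovered this under weaker assumptions and classified single Killing fields by their orbits on $\J$. The theorem is the central result of Bi\v c\'ak's review \cite{B}. There, as in \cite{BP98}, the boost-rotation symmetric solutions \cite{BS89} are presented as the only explicit radiative spacetimes whose null infinity has smooth spherical sections.

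Here I drop axial symmetry and answer both questions. Roughly stated, the result is that \emph{a subalgebra of the Lorentz algebra can act by symmetries on a radiative spacetime if and only if its dimension is at most two}. Boost-rotation symmetry is therefore one of exactly three maximal possibilities. Section 2 proves the restriction and Section 3 the existence. Section 4 gives closed-form vacuum solutions with two null rotations. Section 5 shows by the same conformal transformation that a type N vacuum field can have smooth sections of $\J$. The theorems of \cite{BS84,BP98} need only an annulus of generators of $\J$, whereas I assume a whole sphere of them. An example in Section 4 shows that the bound fails if even one generator is missing.

Projecting Killing vectors to the Lorentz algebra and treating supertranslations separately is the method of \cite{AX,AS}, and I claim no novelty for Lemmas 1 and 2 below. I have not been able to compare the dimension bound with the full text of \cite{AS}. As far as I know, the realization of the two non-axial classes, the obstruction to analyticity, and the conformal extensions in Sections 4 and 5 are new.

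\section{Radiative spacetimes with smooth sections of $\J$: symmetries}

Let $(M,g,F)$ be a connected solution of the Einstein-Maxwell equations with vanishing cosmological constant and signature $(-+++)$. We assume that $\hat g=\Omega^2g$ and $F$ extend smoothly to a boundary $\J$ on which $\Omega=0$ and $d\Omega\neq0$. We also assume that $\J\cong\mathbb R\times S^2$, the first factor running along the null generators. The generators may be arbitrarily short. A smooth section of $\J$ is called a cut.

It is convenient to use Bondi coordinates $(u,z)$, $z=x+iy$, in the conformal frame in which the cuts have the flat metric $|dz|^2$. The usual retarded time of the round frame is $2u/(1+|z|^2)$. One generator, denoted by $\gamma$, lies at $z=\infty$. It is covered by a second chart of the same kind,
\begin{equation}\label{chart}
w=1/z,\qquad u'=u/|z|^2 .
\end{equation}

The gravitational news tensor is $N\,dz^2+\bar N\,d\bar z^2$, and the electromagnetic news function is $E=F_{uz}$. The spacetime is \emph{radiative} if $N$ or $E$ is non-zero somewhere on $\J$. We write $R$ for either of them, with spin $s=2$ for $N$ and $s=1$ for $E$. Up to a constant factor, the norm of $R$ in the round frame is
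\[
\|R\|=(1+|z|^2)^2|R| .
\]
Since the bundles of spin 1 and 2 over the sphere are non-trivial,
\begin{equation}\label{zero}
\|R\|\ \text{is continuous on all of $\J$ and has a zero on every cut.}
\end{equation}

We need the following standard facts \cite{G,AX,BL}. A Killing vector extends smoothly to $\J$, is tangent to it, and is determined by its restriction to it. The restriction is a BMS generator,
\begin{equation}\label{bms}
\xi=Y\partial_z+\bar Y\partial_{\bar z}+(\alpha+u\re Y')\,\partial_u .
\end{equation}
Here $Y(z)$ is a complex polynomial of degree at most two, and $\alpha/(1+|z|^2)$ is a smooth real function on the sphere. The map $\pi:\xi\mapsto Y$ is a homomorphism to the Lorentz algebra. A Killing vector preserves the news tensor, which for $R=N$ means
\begin{equation}\label{inv}
\xi(R)+(2\re Y'+is\im Y')\,R=0 .
\end{equation}
If $\mathcal L_\xi F=0$, then (\ref{inv}) holds also for $R=E$. Equations (\ref{bms}) and (\ref{inv}) keep their form in the chart (\ref{chart}), with $Y$ replaced by $-w^2Y(1/w)$ and $\alpha$ by $|w|^2\alpha$.

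As in \cite{BP98}, a \emph{symmetry} is a Killing vector which also preserves $F$. Angular brackets will denote real linear spans.

\begin{theorem}\label{T1}
Let $(M,g,F)$ be radiative and let $\kk$ be its algebra of symmetries. If $N\not\equiv0$, one may instead take for $\kk$ the algebra of all Killing vectors.

{\rm(a)} The map $\pi$ is injective on $\kk$, and $\dim\kk\le2$.

{\rm(b)} If $\dim\kk=2$, then after a Lorentz transformation $\pi(\kk)$ is one of
\[
\begin{array}{lll}
{\rm BR}: & \langle z,\,iz\rangle, & \text{a boost and a rotation;}\\
{\rm NN}: & \langle 1,\,i\rangle, & \text{two null rotations;}\\
{\rm BN}: & \langle z,\,1\rangle, & \text{a boost and a null rotation.}
\end{array}
\]

{\rm(c)} In the case {\rm BN}, every news function preserved by $\kk$ vanishes to infinite order along $\gamma$. In particular, the conformal completion is not real-analytic.
\end{theorem}

Neither NN nor BN contains a rotation. An axial symmetry and any second symmetry therefore span an algebra of class BR, and there is no third one. One need not assume that the two vectors close under the bracket.

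The proof starts by excluding supertranslations.

\begin{lemma}
If a non-zero Killing vector has $Y=0$, then $N=E=0$ on $\J$.
\end{lemma}

\begin{proof}
Any point of $\J$ lies on a cut, which we may take to be $u=0$. In this proof we use the round frame and the Newman-Penrose notation, and write $\xi=\alpha\partial_u$ with $\alpha\not\equiv0$. The asymptotic shear $\sigma$ and the leading Weyl and Maxwell scalars satisfy \cite{ENP,BL}
\[
\Psi_4=-\ddot{\bar\sigma},\qquad \Psi_3=-\eth\dot{\bar\sigma},\qquad
\dot\Psi_2=\eth\Psi_3+\sigma\Psi_4+\kappa|\phi_2|^2 .
\]
The real constant $\kappa\ne0$ depends on the units, and $\dot{\bar\sigma}$ and $\phi_2$ represent $N$ and $E$. The variations of $\sigma$ and $\Psi_2$ under $\xi$ vanish, so that \cite{BL}
\begin{equation}\label{super}
\alpha\dot\sigma-\eth^2\alpha=0,\qquad \alpha\dot\Psi_2+2\Psi_3\,\eth\alpha=0 .
\end{equation}
The $u$-derivative of the first equation gives $\alpha\Psi_4=0$. The second equation, multiplied by $\alpha$, then becomes
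\[
\eth(\alpha^2\Psi_3)=-\kappa\,\alpha^2|\phi_2|^2 .
\]
The left side integrates to zero over the cut. Hence $\alpha\phi_2=0$ and $\eth(\alpha^2\Psi_3)=0$. On the sphere $\eth$ is injective on fields of negative spin weight, so $\alpha^2\Psi_3=0$.

The function $\alpha$ cannot vanish on an open set. Indeed, in a flat frame the first equation in (\ref{super}) has the form $\alpha_{zz}=n\alpha$ with $n$ smooth. Since $\alpha$ is real, also $\alpha_{\bar z\bar z}=\bar n\alpha$, and then $(\alpha_{z\bar z})_z=(n\alpha)_{\bar z}$ and $(\alpha_{z\bar z})_{\bar z}=(\bar n\alpha)_z$. Thus $(\alpha,\alpha_z,\alpha_{\bar z},\alpha_{z\bar z})$ obeys a homogeneous linear system of ordinary differential equations along every curve. If it vanished at one point, $\alpha$ would vanish identically.

It follows that $\phi_2=\Psi_3=0$ on the whole cut. Using the injectivity of $\eth$ once more, we get $\dot{\bar\sigma}=0$.
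\end{proof}

We also recall the subalgebras of the Lorentz algebra.

\begin{lemma}
A two-dimensional subalgebra is conjugate to {\rm BR}, {\rm NN} or {\rm BN}. A subalgebra of dimension at least three contains a conjugate of one of the following:

{\rm(i)} the isometry algebra of $\omega^2|dz|^2$, where $\omega=2/(1+|z|^2)$, $1/|y|$ or $1$;

{\rm(ii)} $\langle1,i,\lambda z\rangle$ with $\re\lambda=1$.
\end{lemma}

\begin{proof}
A non-solvable subalgebra contains a conjugate of $\mathfrak{su}(2)$ or $\mathfrak{sl}(2,\mathbb R)$. These are the first two cases of (i). By Lie's theorem a solvable subalgebra fixes a point of the sphere, so we may assume that it consists of polynomials $\lambda z+\nu$.

Suppose that its dimension is at least three. If the coefficients $\lambda$ fill only a real line, the subalgebra contains all constants, by a count of dimensions. If they fill $\mathbb C$, it contains one non-zero constant and, by taking brackets, all of them. In either case it contains $\langle1,i,\lambda z\rangle$ for some $\lambda\ne0$. This is the last case of (i) if $\re\lambda=0$, and (ii) otherwise.

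Now let the dimension be two. The centralizer of a non-zero element of $\mathfrak{sl}(2,\mathbb C)$ is its complex span, so an abelian subalgebra is conjugate to BR or NN. In a non-abelian one the derived algebra is spanned by a constant, which we scale to $1$. The second generator $\lambda z+\nu$ then has real $\lambda\neq0$, and a translation of $z$ removes $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma 1, $\pi$ is injective, so the elements of $\kk$ have the same commutation relations as their images. Let $R\not\equiv0$ be a news function which satisfies (\ref{inv}) for all $\xi\in\kk$. For (a) and (b) it suffices to exclude the cases (i) and (ii) of Lemma 2. The functions $\alpha$ are not assumed to be removable by a smooth supertranslation, and the orbits of $\kk$ may leave $\J$.

\medskip\noindent\emph{Case {\rm(i)}.} Let $O$ be the $z$-plane, or one of the half-planes $\pm y>0$ if $\omega=1/|y|$. The elements of the three-dimensional subalgebra satisfy $\xi(\ln\omega)=-\re Y'$. By (\ref{inv}) they annihilate $Q=\omega^{-4}|R|^2$.

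For each $z_0\in O$ one of them projects to a rotation about $z_0$, so that $Y(z_0)=0$ and $Y'(z_0)=i$. On the generator $z=z_0$, equation (\ref{inv}) reads
\[
\alpha(z_0)\,\partial_uR+isR=0 .
\]
If $\alpha(z_0)=0$, then $R$ vanishes on this generator. Otherwise $|R|$ is constant along it. In both cases $\partial_uQ=0$. The subalgebra and $\partial_u$ together span the tangent space at every point over $O$, so $Q$ is constant on the connected part of $\J$ lying over $O$.

Thus $\|R\|=C\,\omega^2(1+|z|^2)^2$ there, with $C$ constant. Suppose $C\ne0$. For $\omega=1/|y|$ and $\omega=1$ this function is unbounded on a cut, and for the round metric it has no zero. Either contradicts (\ref{zero}). Hence $R\equiv0$, contrary to assumption.

\medskip\noindent\emph{Case {\rm(ii)}.} Let $\xi_1,\xi_2,A\in\kk$ project to $1,i,\lambda z$. Then
\begin{equation}\label{comm}
[\xi_1,\xi_2]=0,\qquad [A,\xi_1-i\xi_2]=-\lambda(\xi_1-i\xi_2).
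\end{equation}
All three fields are tangent to $\gamma$. In the chart (\ref{chart}) their restrictions to $\gamma$ are $a_1\partial_{u'}$, $a_2\partial_{u'}$ and $(a_0-u')\partial_{u'}$, with real constants $a_0,a_1,a_2$. The second relation in (\ref{comm}) gives $(1+\lambda)(a_1-ia_2)=0$, whence $a_1=a_2=0$. In the chart $(u,z)$ this means that
\[
\xi_1=\partial_x+\alpha_1\partial_u,\qquad \xi_2=\partial_y+\alpha_2\partial_u,\qquad
|\alpha_1|+|\alpha_2|\le C(1+|z|).
\]
By the first relation, $\alpha_1dx+\alpha_2dy=d\varphi$ on the plane, and so $|\varphi|\le C'(1+|z|^2)$.

Use $v=u-\varphi$ in place of $u$ on $\J\setminus\gamma$. Then $\xi_1=\partial_x$, $\xi_2=\partial_y$, and $A(v)-v$ is a function of $z,\bar z$. By (\ref{comm}) this function is constant, and we absorb it in $\varphi$. Equations (\ref{inv}) become
\[
\partial_xR=\partial_yR=0,\qquad v\,\partial_vR+(2+is\im\lambda)R=0 .
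\]
The function $S=|v|^{2+is\im\lambda}R$, set equal to zero at $v=0$, is continuous. It is locally constant wherever it is non-zero. As $\J\setminus\gamma$ is connected and $R\not\equiv0$, $S$ is a non-zero constant.

On a cut we have $|u|\le C''(1+|z|^2)$, and the same kind of bound holds for $v$. Therefore
\[
\|R\|=|S|\,(1+|z|^2)^2/v^2
\]
is bounded below by a positive number on the cut with one point removed. This contradicts (\ref{zero}), and (a) and (b) are proved.

\medskip\noindent\emph{Part {\rm(c)}.} Let $A,B\in\kk$ project to $z$ and $1$, so that $[A,B]=-B$. We work in the chart (\ref{chart}) and put $D=w\partial_w+\bar w\partial_{\bar w}$. Then
\[
A=-D+(\alpha_A-u')\partial_{u'},\qquad
B=-w^2\partial_w-\bar w^2\partial_{\bar w}+\bigl(\alpha_B-(w+\bar w)u'\bigr)\partial_{u'} .
\]
A constant shift of $u'$ makes $\alpha_A(0)=0$. The $u'$-component of the commutation relation is
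\[
(2-D)\alpha_B=(w+\bar w)\alpha_A+O(|w|^2)=O(|w|^2),
\]
which implies $\alpha_B=O(|w|^2)$.

Suppose that the Taylor series of $R$ in $(w,\bar w)$ does not vanish identically along $\gamma$, and let
$R_m=\sum_{p+q=m}c_p(u')\,w^p\bar w^q$ be its first non-zero term. At order $m$, equation (\ref{inv}) for $A$ gives $u'\partial_{u'}R_m=-(m+2)R_m$. At order $m+1$, the equation for $B$ then gives
\begin{align*}
0&=\bigl[-w^2\partial_w-\bar w^2\partial_{\bar w}+m(w+\bar w)-s(w-\bar w)\bigr]R_m\\
&=\sum_{p+q=m}c_p\bigl[(q-s)\,w^{p+1}\bar w^q+(p+s)\,w^p\bar w^{q+1}\bigr].
\end{align*}
For the least $p$ with $c_p\not\equiv0$, the coefficient of $w^p\bar w^{q+1}$ is $(p+s)c_p\not\equiv0$. This contradiction shows that $R$ vanishes to infinite order along $\gamma$. In an analytic completion the Bondi coordinates can be chosen analytic, and $R$ would then vanish identically.
\end{proof}

\section{Radiative spacetimes with two symmetries: existence}

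A list of admissible algebras leaves open whether there are spacetimes to go with it. We now show that there are, and that they can have a \emph{regular timelike infinity}. By this we mean that $\hat g$ and $\Omega$ extend smoothly to a neighbourhood of a point $i^+$ at which $\Omega=0$, $d\Omega=0$ and the Hessian of $\Omega$ is non-degenerate, and that $\J$ is the past light cone of $i^+$.

\begin{theorem}\label{T2}
For each of the classes {\rm BR}, {\rm NN} and {\rm BN} there is a radiative vacuum spacetime, with smooth $\J\cong\mathbb R\times S^2$ and a regular timelike infinity, whose full Killing algebra is of that class.
\end{theorem}

Every non-zero $Y$ is conjugate to $\lambda z$ or to $1$, so every subalgebra of dimension at most two lies in one of the three classes. Theorems \ref{T1} and \ref{T2} thus give the statement made in the Introduction. The class BR is of course well known \cite{BS89}.

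On $\mathbb R^4$ take coordinates $(a,c,Z)$, $Z=Z_1+iZ_2$, with position vector $p$, and put
\[
\hat\eta=-da\,dc+|dZ|^2,\qquad \mathcal C=\{ac=|Z|^2,\ a\ge0,\ c\ge0\}.
\]
We orient time so that $a+c$ decreases towards the future. Then $\mathcal C$ is the past light cone of the origin, and $z=Z/a$ labels its generators.

We use the following result of Chru\'sciel and Paetz, with time reversed (\cite{CP}, Theorems 1.1 and 2.5, Remark 2.7 and Section 3). Let $d$ be a smooth tensor field on $\mathbb R^4$ with the symmetries of a Weyl tensor and with vanishing $\hat\eta$-traces. Let $\varsigma$ be the pull-back of $d(p,\cdot\,,p,\cdot)$ to $\mathcal C$. Then near the origin there are a smooth metric $\hat g$ and a smooth function $\Omega$ with these properties:
\begin{enumerate}
\item Inside $\mathcal C$ the metric $\Omega^{-2}\hat g$ is a vacuum solution. Its null infinity is $\mathcal C\setminus\{0\}$, and the origin is a regular timelike infinity.
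\item The rescaled Weyl tensor of $\hat g$ induces the given $\varsigma$ on $\mathcal C$. Thus $\varsigma$ is the radiation field $\Psi_4$, up to a non-vanishing factor.
\item The gauge is as follows. The scalar curvature of $\hat g$ vanishes and the linear coordinates are harmonic. On $\mathcal C$ one has $\hat g=\hat\eta$ and $\Box_{\hat g}\Omega=-8$, and the linear parameter along each generator is affine.
\end{enumerate}
Moreover, for every solution in this gauge the unknowns of the conformal field equations obey a system of quasilinear wave equations with principal part $\hat g^{\mu\nu}\partial_\mu\partial_\nu$, and their values on $\mathcal C$ are determined by $\varsigma$.

General Killing data on $\mathcal C$ were analysed by Paetz \cite{P}. For Lorentz transformations a direct argument is enough.

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $\varsigma$ is invariant under a connected group $H$ of linear Lorentz transformations. The gauge conditions are Lorentz invariant. For $\Lambda\in H$, the pairs $(\hat g,\Omega)$ and $(\Lambda^*\hat g,\Lambda^*\Omega)$ therefore give solutions of the same wave system with the same data on $\mathcal C$. For $\Lambda$ near the identity both are defined on a fixed solid cone truncated at $a+c=\delta$, where $\delta$ is so small that $a+c$ is a time function for both. By uniqueness for the characteristic problem they coincide there.

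The generators of $H$ are thus Killing vectors of $\Omega^{-2}\hat g$, and their images under $\pi$ are given by their action on $z$. If $\varsigma$ is non-zero arbitrarily near the vertex, then $N\not\equiv0$. If also $\dim H=2$, Theorem \ref{T1} shows that there are no further Killing vectors. It remains to find invariant data.

For BR take for $d$ a non-zero constant tensor of type D with principal null directions $\partial_a$ and $\partial_c$. For the other classes put
\[
d_0=(da\wedge dZ_1)\otimes(da\wedge dZ_1)-(da\wedge dZ_2)\otimes(da\wedge dZ_2).
\]
This is a constant Weyl tensor of type N, and for $a\neq0$
\[
d_0(p,\cdot\,,p,\cdot)=(a\,dZ_1-Z_1da)^2-(a\,dZ_2-Z_2da)^2=a^4(dx^2-dy^2).
\]
The null rotations $z\mapsto z+\nu$ fix $a$ and send $Z$ to $Z+\nu a$. They preserve $d_0$, so $d=d_0$ gives the class NN.

For BN take
\[
d=\frac{c^2\,e^{-1/Z_2^2}}{|Z|^4}\;d_0 ,
\]
with $d=0$ at $Z_2=0$. Since $|Z|\ge|Z_2|$, every derivative of the coefficient tends to zero as $Z_2\to0$, locally uniformly. Hence $d$ is smooth on $\mathbb R^4$. On $\mathcal C$ we have $|Z|^2=ac$, and so
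\[
\varsigma=e^{-1/Z_2^2}\,a^2(dx^2-dy^2).
\]
The null rotations with real $\nu$ preserve $a$, $Z_2$ and $dz$. The boosts $(a,c,Z)\mapsto(a/\lambda,\lambda c,Z)$ preserve $Z_2$ and $a\,dz$. Thus $\varsigma$ is invariant under the group with algebra BN. It is non-zero wherever $Z_2\neq0$.
\end{proof}

\section{The null-rotation symmetric radiative spacetimes}

In the class NN one can do much better than an existence proof. In Minkowski spacetime put $U=t-x_3$, $z=(x_1+ix_2)/U$ and $UV=t^2-|\mathbf x|^2$. The metric becomes $-dU\,dV+U^2|dz|^2$, the null rotations are $\partial_x$ and $\partial_y$, and $U,V>0$ is the interior of the future light cone of the origin. The following metrics deform this region.

\begin{theorem}\label{T3}
Let $j\ge3$ be an integer, let $b>0$, and put
\[
k=\sqrt{2+1/j},\qquad q=\frac{j+1}{2j},\qquad \varepsilon=\frac{b}{UV^j}.
\]
On the region $U>0$, $V>0$, $\varepsilon<1$, the metric
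\begin{equation}\label{NN}
\begin{split}
g={}&-(1-\varepsilon^2)^q\,dU\,dV\\
&+U^2(1-\varepsilon^2)\left[\Bigl(\frac{1+\varepsilon}{1-\varepsilon}\Bigr)^{k}dx^2+\Bigl(\frac{1-\varepsilon}{1+\varepsilon}\Bigr)^{k}dy^2\right]
\end{split}
\end{equation}
is a radiative vacuum solution. It has a real-analytic conformal completion with $\J\cong\mathbb R\times S^2$ and a regular timelike infinity. Its Killing algebra is $\langle\partial_x,\partial_y\rangle$, of class {\rm NN}.
\end{theorem}

Locally, (\ref{NN}) is a solution of the kind found by Szekeres for colliding plane waves \cite{Sz}, with an exponent outside the range used for collisions. Metrics of this general form were shown by Schmidt \cite{Sch} and H\"ubner \cite{H} to admit a \emph{toroidal} null infinity. The point of Theorem \ref{T3} is that the planes of constant $V$ at infinity close up to smooth spheres.

\begin{proof}
For a metric $-e^{-\mu}dU\,dV+W(e^\psi dx^2+e^{-\psi}dy^2)$ whose coefficients depend on $U$ and $V$, the vacuum equations are \cite{Sz}
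\begin{gather}
W_{UV}=0,\qquad (W\psi_U)_V+(W\psi_V)_U=0,\qquad
2\mu_{UV}=\psi_U\psi_V-\frac{W_UW_V}{W^2},\label{ev}\\
2WW_{UU}-W_U^2+W^2\psi_U^2+2WW_U\mu_U=0,\label{con}
\end{gather}
together with (\ref{con}) with $U$ replaced by $V$. Put $\beta=bV^{-j}$. For (\ref{NN}) we have $W=U^2-\beta^2$, $2q=k^2-1$, and
\[
\psi_U=-\frac{2k\beta}{W},\qquad \psi_V=\frac{2kU\beta'}{W},\qquad
\mu_U=-\frac{2q\beta^2}{UW},\qquad \mu_V=\frac{2q\beta\beta'}{W}.
\]
The first two equations in (\ref{ev}) are immediate. Both sides of the third equal $-8qU\beta\beta'/W^2$. The left side of (\ref{con}) is $4\beta^2(k^2-1-2q)=0$. The left side of its counterpart in $V$ is
\[
4W\bigl[(k^2-1)\beta'^2-\beta\beta''\bigr],
\]
which vanishes because $\beta\beta''/\beta'^2=1+1/j$. So $g$ is a vacuum metric.

Now perform the inversion
\begin{equation}\label{invs}
a=\frac1V,\qquad Z=\frac zV,\qquad c=\frac1U+\frac{|z|^2}{V},\qquad
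\Omega=\frac1{UV}=ac-|Z|^2 .
\end{equation}
It maps $U,V>0$ onto the interior of $\mathcal C$. With $\theta=\theta_1+i\theta_2=a\,dZ-Z\,da$ we have
\begin{equation}\label{ids}
\begin{gathered}
\Omega U=a,\qquad a^2dz=\theta,\qquad \Omega^2dU\,dV=a^{-2}\,da\,(a\,d\Omega-\Omega\,da),\\
\Omega^2\bigl(-dU\,dV+U^2|dz|^2\bigr)=\hat\eta .
\end{gathered}
\end{equation}
Also $\varepsilon=b\,a^{j-1}\Omega$ is a polynomial in the new coordinates. The functions
\[
e_\pm=\frac{(1+\varepsilon)^{1\pm k}(1-\varepsilon)^{1\mp k}-1}{\varepsilon},\qquad
e_0=\frac{1-(1-\varepsilon^2)^q}{\varepsilon}
\]
are analytic for $|\varepsilon|<1$, and (\ref{ids}) gives
\begin{equation}\label{NNhat}
\Omega^2g=\hat\eta+b\,a^{j-3}\,\Omega\,\bigl[e_+\theta_1^2+e_-\theta_2^2+e_0\,da\,(a\,d\Omega-\Omega\,da)\bigr].
\end{equation}

For $j\ge3$ the right side is analytic on the open set $|\varepsilon|<1$ in $\mathbb R^4$. This set contains the whole of $\mathcal C$, including the generator $a=0$ and the vertex. On $\mathcal C$ the right side equals $\hat\eta$, so it is Lorentzian nearby and $\mathcal C$ is its light cone. We have $d\Omega\ne0$ on $\mathcal C\setminus\{0\}$, while at the vertex $d\Omega=0$ and the Hessian of $\Omega$ is $-2\hat\eta$. This proves the statement about the completion.

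Finally, as $U\to\infty$ the Bondi time is $u=V/2$, and the angular part of (\ref{NN}) is
\[
U^2|dz|^2+2k\beta\,U(dx^2-dy^2)+O(1).
\]
The shear is proportional to $\beta$, so $N$ is a non-zero multiple of $u^{-j-1}$. By Theorem \ref{T1}, $\partial_x$ and $\partial_y$ span the Killing algebra.
\end{proof}

As in the boost-rotation case, the generators of $\J$ are complete towards the future, and nothing is claimed about a regular past. I recall from \cite{BS84} a statement that two null rotations force a vacuum spacetime to be a plane wave, but I have not been able to check its hypotheses. Under the present ones it does not hold: a plane wave has at least five Killing vectors, and (\ref{NN}) has two.

\subsection*{The hypotheses of Theorem \ref{T1}}

A whole sphere of generators is needed. For $j=1$ the metric (\ref{NN}) is still a radiative vacuum solution, and (\ref{NNhat}) is analytic on $\mathcal C$ away from the single generator $a=0$. But now $\varepsilon=b/(UV)$, and there is a third Killing vector,
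\[
V\partial_V-U\partial_U+x\partial_x+y\partial_y .
\]

If the radiation is purely electromagnetic, the invariance of $F$ is needed too. Consider the Robinson-Trautman solution with a null Maxwell field (cf.\ \cite{ES}, Chapter 28)
\[
g=-dU\,dV+U^2|dz|^2+\frac{b^2}{5UV^5}\,dV^2,\qquad F=\frac{b}{V^3}\,dV\wedge dx .
\]
Both $F$ and its dual $\pm bV^{-3}dV\wedge dy$ are closed. The metric is of plane Vaidya form, with Ricci tensor $2b^2U^{-2}V^{-6}dV^2$, which equals $2F_{\mu\rho}F_\nu{}^\rho dx^\mu dx^\nu$. The inversion (\ref{invs}) gives
\[
\Omega^2g=\hat\eta+\tfrac15b^2\Omega^3da^2,\qquad F=-b\,da\wedge dZ_1 .
\]
So the completion is analytic, with $N=0$ and $E\not\equiv0$. The metric admits the three Euclidean motions of the $z$-plane. The rotation does not preserve $F$, on which it acts as a duality rotation.

\section{On the Robinson-Trautman type N solutions}

The wave surfaces of non-twisting, expanding type N vacuum fields cannot be regular spheres (see e.g.\ \cite{GPD}). This was the reason for seeking asymptotically flat type N fields among the twisting solutions \cite{B}. The wave surfaces, however, need not meet $\J$ in complete cuts. If they are planes, the inversion (\ref{invs}) can produce a smooth null infinity with no twist at all.

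We start from the form of these solutions given by Garc\'{\i}a D\'{\i}az and Pleba\'nski \cite{GP,BPo}. For flat wave surfaces it reads
\begin{equation}\label{RT}
g=-dU\,dV+U^2\,|dz-f\,dV|^2-U\re(f_z)\,dV^2 ,
\end{equation}
where $f(z,V)$ is holomorphic in $z$. If $z=G(\zeta,V)$ is the local flow of $dz/dV=f$, then (\ref{RT}) becomes
\[
-dU\,dV+U^2P^{-2}|d\zeta|^2+U(\ln P)_V\,dV^2,\qquad P=|G_\zeta|^{-1}.
\]
This is the Robinson-Trautman vacuum metric with zero mass and with $\ln P$ harmonic. Its only Weyl scalar is $\Psi_4$, whose modulus is a constant multiple of $|f_{zzz}|/U$.

\begin{theorem}\label{T4}
Let $h(Z,a)$ be smooth on $\mathbb C\times\mathbb R$ and holomorphic in $Z$, with $h_{ZZZ}(0,0)\neq0$. Put $f=V^{-2}h(z/V,1/V)$. Then {\rm(\ref{RT})}, on $U,V>0$, is a radiative vacuum spacetime with a smooth piece of null infinity $\J\cong\mathbb R\times S^2$ and a regular timelike infinity. Every future-directed null geodesic which starts sufficiently near $i^+$ ends on $\J$.

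For $h=bZ^3$ with $b\ne0$, that is for $f=bz^3/V^5$, the spacetime is of type N at every point and the rescaled metric is polynomial.
\end{theorem}

\begin{proof}
Under (\ref{invs}) we have $f\,dV=-h\,da$, $f_z=a^3h_Z$ and $dV^2=a^{-4}da^2$. Using (\ref{ids}) we obtain
\begin{equation}\label{RThat}
\hat g=\Omega^2g=\hat\eta+2\re(\bar h\,\theta)\,da+\bigl(a^2|h|^2-\Omega\re h_Z\bigr)\,da^2 .
\end{equation}
This is smooth on all of $\mathbb R^4$. Every added term contains $da$ and none contains $dc$, so $\det\hat g=\det\hat\eta$. At the origin $\hat g=\hat\eta$. Hence $\hat g$ is Lorentzian everywhere.

For $a\ne0$ the pull-back of $\hat g$ to $\mathcal C$ is the degenerate form $a^2|dz+h\,da|^2$. By continuity $\mathcal C\setminus\{0\}$ is null everywhere. Its generators are the integral curves of the gradient of $\Omega$, which is $-2p+O(|p|^2)$. For small $\delta$, the generators in $0<a+c<\delta$ therefore run into the vertex and cross each sphere $\mathcal C\cap\{a+c=\mathrm{const}\}$ once, transversally. This part of $\mathcal C$ is the required $\J$, and the vertex is a regular $i^+$.

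Near the vertex $a+c$ is a time function. A future-directed null geodesic which starts inside the truncated cone must therefore reach $\mathcal C$. It cannot do so at the vertex, since the null geodesics arriving there are the generators of $\mathcal C$.

Finally, $f_{zzz}=V^{-5}h_{ZZZ}$. The $1/U$ part of $\Psi_4$ is thus non-zero near $i^+$, and the spacetime is radiative. For $h=bZ^3$ we have $f_{zzz}=6bV^{-5}\ne0$ everywhere, and (\ref{RThat}) is polynomial.
\end{proof}

The principal null direction of these spacetimes is that of $\partial_c$, which is smooth on the whole conformal extension. Since $\partial_c\Omega=a$, it is transverse to $\J$ except along the one generator $a=0$, where it is tangent. There is no conflict with the rigidity theorem of Mason \cite{M} or with its version by Chru\'sciel and Tod \cite{CT}. Both require asymptotic simplicity in the past, and \cite{CT} also requires transversality on a whole cut. Theorem \ref{T4} leaves the twisting case open. It shows that type N is compatible with asymptotic simplicity towards the future, with smooth spherical cuts and a regular timelike infinity.

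\end{document}
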